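# A short proof of the linear bound for abelian automorphism groups of 3-folds of general type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai proved that the order of an abelian automorphism group of a smooth complex 3-fold of general type with nef canonical divisor is bounded linearly in $K^3$. We give a short proof, which also produces a constant.

**Theorem 3.1.** *Let $X$ be a smooth complex projective 3-fold of general type with $K_X$ nef. Every abelian subgroup $G\subset\operatorname{Aut}(X)$ satisfies*
$$\#G\le 26^3K_X^3 .$$

The proof writes down enough $G$-invariant rational functions as quotients of logarithmic forms, and it works in every dimension.

## Introduction

A smooth complex projective variety $X$ of general type has only finitely many automorphisms, and one would like to bound their number in terms of $K_X$. For curves this is Hurwitz's inequality $\#\operatorname{Aut}(X)\le 42\deg K_X$. For minimal surfaces, Xiao [X1] bounded the abelian subgroups linearly in $K_X^2$. In higher dimension, Catanese and Schneider [CS] obtained polynomial bounds for abelian subgroups, and a linear bound for 3-folds is the main theorem of [Ca].

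**Cai's theorem** ([Ca, Theorem 3.0]). *There is a constant $c$ such that $\#G\le cK_X^3$ for every smooth projective 3-fold $X$ of general type with $K_X$ nef and every abelian subgroup $G\subset\operatorname{Aut}(X)$.*

Following [X1], Cai counts mid-points of lattice sets in order to find two independent pluricanonical forms with the same character. These span a pencil of invariant surfaces, to which the bounds for surfaces are applied.

Xiao [X2] extended the theorem to all dimensions, with the simplest earlier proof known to me. Starting from a birational pluricanonical map, he combines a lower bound for plurigenera, an estimate for sumsets and an upper bound for Hilbert functions to obtain an invariant pencil. He then argues by induction on the dimension, in a class of possibly reducible subschemes of projective space. Hu and Liu [HL, §3] have recently made this estimate explicit for 3-folds, with a constant that they call unrealistically large. Cai's theorem is also contained in the much deeper theorem of Hacon, McKernan and Xu [HMX], which bounds the whole birational automorphism group linearly in the volume.

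Here we prove Cai's theorem with $c=26^3$ (Theorem 3.1), as a special case of the following.

**Proposition 3.2.** *Let $X$ be a smooth projective $n$-fold of general type with $K_X$ nef, and suppose that its $m$-canonical map is birational onto its image. Every abelian subgroup $G\subset\operatorname{Aut}(X)$ satisfies*
$$\#G\le\big((n+2)m+1\big)^nK_X^n .$$

As in [X1], [Ca] and [X2], we begin by diagonalizing the action of $G$ on $H^0(X,mK_X)$. This gives generators $f_j$ of $\mathbb C(X)$ which $G$ multiplies by constants. We then differentiate instead of counting. The forms $df_j/f_j$ are invariant, and so are the coefficients that express them in terms of $n$ of their number. One residue computation shows that $n$ of these coefficients are algebraically independent, and a Bézout inequality finishes the proof. There is no lattice counting, no estimate of plurigenera, no induction, and no use of the bounds for curves or surfaces.

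Beyond textbook facts, the only input is the birationality of a fixed pluricanonical map. This statement involves no group, and the proofs of Cai and Xiao rest on it too.

The second chapter of [Ca] contains separate numerical bounds for surfaces, which we neither use nor reprove. They have been superseded by the sharp bound $\frac{25}2K^2+100$ of Lü and Tan for $p_g>6$ (see [HL, §1.1]).

## §1. Preliminaries

All varieties are irreducible and defined over $\mathbb C$. We write $\Phi_m$ for the rational map given by $|mK_X|$, and $\equiv$ for linear equivalence. A *semi-invariant* of a group acting on a vector space is a common eigenvector of its elements. We use three known results.

**Fact 1.1** ([CCZ, Theorem 1.1]). *If $X$ is a smooth projective 3-fold of general type with $K_X$ nef, then $\Phi_m$ is birational onto its image for all $m\ge5$.*

**Fact 1.2** ([M]; [Ko, IV.1]). *Let $X$ be a smooth projective variety of general type. Its group of birational automorphisms is finite. Moreover $X$ is not uniruled, so no dense open subset of $X$ is covered by rational curves.*

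**Fact 1.3** (Kleiman; see [L, §1.4]). *On a smooth projective $n$-fold, the intersection number of $n-1$ nef divisors and an effective divisor is non-negative.*

## §2. Rational functions and logarithmic differentials: two lemmas

In this section $X$ is a smooth projective variety of dimension $n$. The first lemma is a standard form of Bézout's inequality.

**Lemma 2.1.** *Let $A$ be a nef divisor on $X$. Let $u_1,\dots,u_n\in\mathbb C(X)$ be algebraically independent, and suppose that each $u_k$ is a quotient of two global sections of $\mathcal O_X(A)$. Then*
$$[\mathbb C(X):\mathbb C(u_1,\dots,u_n)]\le A^n .$$

*Proof.* Take a birational morphism $\pi\colon X'\to X$, with $X'$ smooth and projective, such that every $u_k$ becomes a morphism $X'\to\mathbb P^1$. Let $F_k$ be the polar divisor of $u_k$ on $X'$. It is the pull-back of a point of $\mathbb P^1$, hence nef. It is contained in the pull-back of the divisor of the denominator of $u_k$, so $\pi^*A\equiv F_k+E_k$ with $E_k\ge0$. The degree to be bounded is that of $(u_1,\dots,u_n)\colon X'\to(\mathbb P^1)^n$, namely $F_1\cdots F_n$. By Fact 1.3,
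$$F_1F_2\cdots F_n\le\pi^*A\cdot F_2\cdots F_n\le\dots\le(\pi^*A)^n=A^n.\qquad\square$$

Next, let $f_1,\dots,f_N$ be non-zero functions generating the field $\mathbb C(X)$ over $\mathbb C$, numbered so that $f_1,\dots,f_n$ are algebraically independent. Then $df_1/f_1,\dots,df_n/f_n$ form a basis of the rational 1-forms over $\mathbb C(X)$. Hence there are unique $u_{ij}\in\mathbb C(X)$ with
$$\frac{df_j}{f_j}=\sum_{i=1}^n u_{ij}\,\frac{df_i}{f_i}\qquad(1\le j\le N).\tag{2.2}$$

**Lemma 2.3.** *If $X$ is of general type, then some $n$ of the functions $u_{ij}$ are algebraically independent.*

*Proof.* Choose a dense open set $U\subset X$ which $(f_1,\dots,f_N)$ identifies with a locally closed subvariety of the torus $(\mathbb C^*)^N$, and on which $df_1\wedge\dots\wedge df_n$ has no zero. The $u_{ij}$ are regular on $U$.

For $v\in\mathbb Z^N\setminus\{0\}$, let $Z_v$ be the Zariski closed set of points $p\in U$ such that
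$$v_j=\sum_{i=1}^n u_{ij}(p)\,v_i\qquad(1\le j\le N).\tag{2.3.1}$$
The relations (2.2) at $p$ are the linear equations of $T_pU$ in the tangent space of the torus. So $Z_v$ is the locus where the vector field $\sum_jv_jz_j\,\partial/\partial z_j$ is tangent to $U$, the $z_j$ being the coordinates of the torus.

We have $Z_v\ne U$. Otherwise the field restricts to a vector field on $U$, and for each $p\in U$ its integral curve
$$\lambda\longmapsto\big(\lambda^{v_1}f_1(p),\dots,\lambda^{v_N}f_N(p)\big),\qquad\lambda=e^t,$$
lies in $U$ for $\lambda$ near $1$, hence for all but finitely many $\lambda\in\mathbb C^*$. Then a rational curve passes through every point of $U$, contrary to Fact 1.2.

As there are only countably many $v$, we can fix a point $p\in U$ lying in no $Z_v$.

Suppose the lemma is false. Then the image of the morphism $(u_{ij})\colon U\to\mathbb C^{nN}$ has dimension less than $n$, so every component of every non-empty fibre has positive dimension. Thus there is an irreducible curve $C\subset U$ through $p$ on which each $u_{ij}$ has the constant value $u_{ij}(p)$.

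The $f_j$ restrict to non-zero rational functions on the smooth projective model $\bar C$ of $C$. At least one of them is non-constant, and so vanishes at a point $q\in\bar C$. Put $v_j=\operatorname{ord}_q(f_j|_{\bar C})$, so that $v\in\mathbb Z^N\setminus\{0\}$. Pulling (2.2) back to $\bar C$ and taking residues at $q$ gives exactly (2.3.1). Hence $p\in Z_v$, a contradiction. $\square$

**Remark.** The $u_{ij}$ are affine coordinates of the *logarithmic Gauss map* of $U$. See Kapranov [Ka] for hypersurfaces, and [H, §2.1], [MN] for arbitrary codimension. Lemma 2.3 is the analogue for tori of a theorem of Griffiths and Harris [GH] on Gauss maps of subvarieties of abelian varieties, and degenerate logarithmic Gauss maps are studied in [F]. No novelty is claimed for its statement. The contribution of this note is its use in §3.

## §3. The linear bound

**Theorem 3.1.** *Let $X$ be a smooth complex projective 3-fold of general type with $K_X$ nef. Every abelian subgroup $G\subset\operatorname{Aut}(X)$ satisfies $\#G\le26^3K_X^3$.*

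The dimension matters only through Fact 1.1, so we prove the general inequality first.

**Proposition 3.2.** *Let $X$ be a smooth projective $n$-fold of general type with $K_X$ nef, and suppose that $\Phi_m$ is birational onto its image. Every abelian subgroup $G\subset\operatorname{Aut}(X)$ satisfies*
$$\#G\le\big((n+2)m+1\big)^nK_X^n .$$

*Proof.* Since $G$ is finite and abelian, $H^0(X,mK_X)$ has a basis $s_0,\dots,s_N$ of semi-invariants. Let $D_j\in|mK_X|$ be the divisor of $s_j$. As $\Phi_m$ is birational, the functions $f_j=s_j/s_0$ $(1\le j\le N)$ generate $\mathbb C(X)$. Number them so that $f_1,\dots,f_n$ are algebraically independent, and define $u_{ij}$ by (2.2).

An element of $G$ multiplies each $f_j$ by a non-zero constant, so it fixes $df_j/f_j$. By the uniqueness in (2.2), every $u_{ij}$ belongs to $\mathbb C(X)^G$.

*Claim. Each $u_{ij}$ is a quotient of two global sections of $\mathcal O_X(A)$, where $A=\big((n+2)m+1\big)K_X$.*

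*Proof of the claim.* In a local trivialization of $\mathcal O_X(mK_X)$ the $s_j$ are regular functions, and
$$\frac{df_{j_1}}{f_{j_1}}\wedge\dots\wedge\frac{df_{j_n}}{f_{j_n}}
=\Big(\frac{ds_{j_1}}{s_{j_1}}-\frac{ds_0}{s_0}\Big)\wedge\dots\wedge\Big(\frac{ds_{j_n}}{s_{j_n}}-\frac{ds_0}{s_0}\Big).$$
Because $ds_0\wedge ds_0=0$, this form becomes regular after multiplication by $s_0s_{j_1}\cdots s_{j_n}$. Apply this to the non-zero form
$$\omega=\frac{df_1}{f_1}\wedge\dots\wedge\frac{df_n}{f_n}$$
and to $u_{ij}\omega$, which by (2.2) is $\omega$ with its $i$-th factor replaced by $df_j/f_j$. Both are therefore global sections of $\Omega_X^n(D_0+D_1+\dots+D_n+D_j)\cong\mathcal O_X(A)$. Their quotient is $u_{ij}$, which proves the claim.

By Lemma 2.3 we can choose algebraically independent $u_1,\dots,u_n$ among the $u_{ij}$. The group $G$ acts faithfully on $\mathbb C(X)$ and fixes them. By the claim and Lemma 2.1,
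$$\#G=[\mathbb C(X):\mathbb C(X)^G]\le[\mathbb C(X):\mathbb C(u_1,\dots,u_n)]\le A^n.\qquad\square$$

*Proof of Theorem 3.1.* By Fact 1.1, Proposition 3.2 applies with $n=3$ and $m=5$, and $(n+2)m+1=26$. $\square$

**Remark.** The value $m=5$ affects only the constant. The older birationality of $\Phi_8$, which is the version quoted in [Ca], gives Cai's theorem with $c=41^3$.

## §4. Further results

**Example 4.1.** Equality occurs in Proposition 3.2 in every dimension. Let $X\subset\mathbb P^{n+1}$ be the Fermat hypersurface of degree $n+3$. Then $K_X$ is the hyperplane class, so we may take $m=1$, and $K_X^n=n+3$. The diagonal automorphisms form an abelian group of order $(n+3)^{n+1}=(n+3)^nK_X^n$. We do not claim that the constant $26^3$ in Theorem 3.1 is optimal.

The nefness assumption can be dropped if intersection numbers are replaced by volumes. Recall that
$$\operatorname{vol}(D)=\limsup_{k\to\infty}\frac{n!\,h^0(X,kD)}{k^n}$$
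is homogeneous of degree $n$ in $D$, and equals $D^n$ when $D$ is nef [L, §2.2.C].

**Theorem 4.2.** *Let $X$ be a smooth projective $n$-fold of general type such that $\Phi_m$ is birational onto its image. Every abelian group $G$ of birational automorphisms of $X$ satisfies*
$$\#G\le\big((n+2)m+1\big)^n\operatorname{vol}(K_X).$$

*Proof.* The proof of Proposition 3.2 uses only the actions of $G$ on $\mathbb C(X)$ and on $H^0(X,mK_X)$, and these exist for birational automorphisms too. Nefness enters only in its last inequality, which we replace as follows.

Take a birational morphism $\pi\colon X'\to X$ from a smooth projective variety such that $|\pi^*A|=|M|+Z$, with $|M|$ free and $Z$ the fixed part. Each $u_k$ is a quotient of two sections of $\mathcal O_{X'}(M)$. Lemma 2.1, applied to $X'$ and $M$, gives $\#G\le M^n=\operatorname{vol}(M)\le\operatorname{vol}(A)$. $\square$

For example, $\Phi_{57}$ is birational for every smooth projective 3-fold of general type [Ch]. Hence $\#G\le286^3\operatorname{vol}(K_X)$ for all such 3-folds, whether or not they have a smooth minimal model.
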